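\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{open}[theorem]{Open Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\val}{val}
\newcommand{\eps}{\varepsilon}
\newcommand{\preview}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\medskip}

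\title[A finite Buchberger criterion for term-ordered algebras]{A finite Buchberger criterion for all term-ordered algebras with pseudo-straightening law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grochow and Natarajan introduced Gr\"obner bases native to a commutative algebra with a basis of standard monomials and a term order on that basis. Their Buchberger criterion and syzygy theorem require the leading terms to be non-zerodivisors, and their general algorithm uses an oracle to decide when to stop. We prove a Buchberger criterion with no hypothesis on the algebra or the leading terms. It consists of finitely many reductions, which also generate the syzygies. It yields an algorithm that uses only multiplication and comparison of standard monomials. The earlier criterion, by contrast, can require infinitely many reductions in a domain, and becomes false if its hypothesis is deleted.

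For domains and for positively graded algebras we also prove the degree bound $d^{2^{O(n)}}$, uniformly in the term order, and give an exponential space algorithm. Both are optimal in their order of growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Buchberger's criterion is what makes Gr\"obner bases computable: it replaces a condition on all elements of an ideal by finitely many reductions. Grochow and Natarajan \cite{GN} recently defined Gr\"obner bases in any commutative algebra $A$ with a basis of standard monomials (a \emph{pseudo-ASL}) and a term order on that basis. Their main example is the polynomial ring with its basis of standard bideterminants. The order need not come from a monomial order on a polynomial ring, and one would like to compute without knowing a presentation of $A$. They prove that finite, reduced and universal Gr\"obner bases always exist. In this paper we supply a Buchberger criterion and an algorithm in the same generality.

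\subsection{Motivation}

The effective part of \cite{GN} has three limitations.

First, the Buchberger criterion \cite[\S5.3]{GN} and the syzygy theorem \cite[\S5.5]{GN} assume that every leading term is a non-zerodivisor. The algorithm of \cite[\S6.3]{GN} is accordingly proved to return a Gr\"obner basis only for domains. Removing this hypothesis is proposed as a problem in \cite[\S5.3.1]{GN}. The difficulty is that a multiplier can annihilate the leading term of $g$ and expose a lower term. Multiplication then no longer respects the comparison of leading terms.

Second, the criterion involves a recursive condition, \emph{Ann-closure}, which is not known to be a finite test. The algorithm therefore calls an oracle, which \cite{GN} propose to implement by comparing Hilbert series in a polynomial ring mapping onto $A$. They conjecture that the recursion always stops by itself.

Third, no complexity bound is known. Whether exponential space suffices is asked in \cite[\S9.1]{GN}.

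\subsection{Overview of our work}

Our starting point is a rigidity property of term orders (Lemma~\ref{lem:rigid}). It implies that, for fixed $g$, the map sending a standard monomial $t$ to the leading monomial of $tg$ is pieced together from finitely many translations of exponent vectors. The pieces begin at a finite set of \emph{critical multipliers} of $g$. These are the only multiples of $g$ that need to be tested. We prove:
\begin{itemize}
\item a finite Buchberger criterion, together with generators for the syzygies, over every term-ordered pseudo-ASL (Theorem~\ref{thm:main});
\item an algorithm that needs neither an oracle nor a presentation of $A$ (Theorem~\ref{thm:alg});
\item that the recursion in Ann-closure need not stop (Example~\ref{ex:infinite}), and that the criterion of \cite{GN} fails without its hypothesis (Proposition~\ref{prop:false});
\item a doubly exponential degree bound and an exponential space algorithm for a class that includes all domains and all positively graded pseudo-ASLs (Theorem~\ref{thm:degree}, Corollary~\ref{cor:space}).
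\end{itemize}
The first two limitations are thus removed completely. The third is removed only for the stated class; see Section~\ref{sec:future}. Along the way we give a counterexample to the flat degeneration conjecture of \cite[\S9.2]{GN} (Proposition~\ref{prop:flat}).

\subsection{Comparison to related work}

\textbf{Buchberger criteria.} Suppose the standard monomials and their order both come from a monomial order on a polynomial ring. Then it suffices to test S-polynomials and one round of annihilating multiples, as in the theory of relative Gr\"obner bases \cite{LS,HOS}. That test is insufficient here, by Proposition~\ref{prop:false}. The underlying reason is that rewriting by an incoherent choice of leading terms can cycle \cite{RS}. Green \cite{Gre} treats algebras with a multiplicative basis and works with uniform elements, for which the exposure of lower terms does not occur.

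Adjoining multiples of $g$ whose leading terms are not the expected ones is the idea of \emph{saturation}, used by Madlener and Reinert in monoid rings \cite{MR}. The point of our work is that finitely many such multiples always suffice, and can be found. For semigroup rings, our rigidity lemma is closely related to the sensitivity theorem of integer programming \cite{CGST}.

\textbf{Degree bounds.} We use the bounds of Dub\'e \cite{Dub} and Hoa \cite{Hoa} as black boxes. Replacing an order or valuation by integer weights is a standard device \cite{Stu,KaM}. The passage from a degree bound to a space bound follows K\"uhnle and Mayr \cite{KM}.

\section{Preliminaries: standard monomials, term orders and leading terms}

The definitions in this section are those of \cite{GN}, in lighter notation. Throughout, $\F$ is a field and $\W=\{0,1,2,\dots\}$.

\begin{definition}[Pseudo-ASL]
A \emph{pseudo-ASL} is a commutative $\F$-algebra $A$ with a finite generating set $H$ and an ideal of monomials $\Sigma\subseteq\W^H$, disjoint from $H$, such that $B=\W^H\setminus\Sigma$ is a basis of $A$. The elements of $B$ are the \emph{standard monomials}. The standard monomials of $A^r$ form the set $B_r=\{me_i: m\in B,\ 1\le i\le r\}$.
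\end{definition}

\begin{notation}
We write $\supp f$ for the set of standard monomials occurring in $f$. Given a total order, $\LM(f)$ is the largest of them. We set $\LM(0)=0$ and place $0$ below every monomial. For standard monomials $s$ and $a$ we put
\[ s*a=\LM(sa). \]
``Divides'' always refers to divisibility of exponent vectors, and ``$sa$ is standard'' refers to the product formed in $\W^H$.
\end{notation}

\begin{definition}[Term order]
A \emph{term order} on $A$ is a total order on $B$ such that:
\begin{enumerate}[label=(T\arabic*)]
\item $1\preceq m$ for all $m\in B$;
\item if $s\prec s'$, $t\preceq t'$, $st\ne0$ and $s't'\neq0$, then $s*t\prec s'*t'$.
\end{enumerate}
A term order on $A^r$ is a total order on $B_r$ that restricts to a term order $\prec_i$ on each summand $Ae_i$ and satisfies:
\begin{enumerate}[label=(T\arabic*),start=3]
\item if $t\in B$, $a\prec b$ in $B_r$, $ta\ne0$ and $tb\ne0$, then $t*a\prec t*b$.
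\end{enumerate}
\end{definition}

\begin{definition}[Algebra of leading terms]
An \emph{algebra of leading terms} $A_{lt}$ is a pseudo-ASL on the same $(H,\Sigma)$ in which the product of $s,t\in B$ is either $0$ or the leading term of $st\in A$. For $A^r$ this is required for every $\prec_i$.
\end{definition}

We write $s\circ t\in B\cup\{0\}$ for the product in $A_{lt}$ with its scalar discarded, and $s\circ(me_i)=(s\circ m)e_i$. We use only three properties:
\begin{enumerate}[label=(L\arabic*)]
\item $\circ$ is associative and commutative;
\item if $s\circ a\ne0$, then $s\circ a=s*a$;
\item if $sa$ is standard, then $s\circ a=sa$.
\end{enumerate}
The discrete algebra $A_{disc}=\F[H]/\langle\Sigma\rangle$ is always an algebra of leading terms. In it, $s\circ a\neq0$ exactly when $sa$ is standard. If $A$ is a domain and $r=1$, one may also take $\circ=*$; this algebra is called $A_{gen}$.

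\begin{definition}[Gr\"obner basis, reduction, S-polynomial]
Let $G=\{g_1,\dots,g_k\}\subseteq A^r\setminus\{0\}$ and $m_i=\LM(g_i)$.
\begin{enumerate}
\item $G$ is a \emph{Gr\"obner basis} if for every nonzero $f\in\langle G\rangle$ we have $\LM(f)=s\circ m_i$ for some $s\in B$ and some $i$.
\item A monomial $s\in B$ is \emph{compatible} with $g_i$ if $s\circ m_i\ne0$. An element $f$ \emph{reduces to $0$} if it has a \emph{standard expression} $f=\sum h_ig_i$, meaning that all monomials of $h_i$ are compatible with $g_i$ and $\LM(h_ig_i)\preceq\LM(f)$.
\item An \emph{LCM} of $m_i$ and $m_j$ is a nonzero common $\circ$-multiple $\ell=s\circ m_i=s'\circ m_j$ that is not a $\circ$-multiple of another one. Its \emph{S-polynomial} is $c\,sg_i-c's'g_j$, where the scalars $c,c'$ make both summands monic.
\end{enumerate}
\end{definition}

By (L3), a Gr\"obner basis relative to $A_{disc}$ is one relative to every $A_{lt}$. By (L3) and Dickson's lemma, each pair has finitely many LCMs.

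\section{Main Results and Roadmap}

Results are listed here with the numbers they carry later. Section~\ref{sec:theory} attaches to each $g\in A^r$ a set $\Crit(g)\subseteq B$ of critical multipliers and proves that it is finite. Section~\ref{sec:criterion} proves the main theorem.

\preview{Theorem~\ref{thm:main}}{For every pseudo-ASL, term order and algebra of leading terms, a finite set $G\subseteq A^r\setminus\{0\}$ is a Gr\"obner basis if and only if its S-polynomials, and the products $tg$ with $g\in G$ and $t\in\Crit(g)$, reduce to $0$. These finitely many reductions then generate the syzygies of $G$.}

Section~\ref{sec:alg} shows how to find $\Crit(g)$, which gives the algorithm.

\preview{Theorem~\ref{thm:alg}}{Gr\"obner bases and their syzygies can be computed from the generators of $\Sigma$ and procedures that multiply and compare standard monomials.}

Section~\ref{sec:degree} treats \emph{weighted} pseudo-ASLs, which include domains and positively graded pseudo-ASLs.

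\preview{Theorem~\ref{thm:degree}}{If $A$ is weighted, $|H|=n$, and both the relations of $A$ and an ideal $I\subseteq A$ are generated in degree at most $d\geq2$, then for every term order $I$ has a Gr\"obner basis of degree at most $d^{2^{O(n)}}$.}

\section{Theory}\label{sec:theory}

Fix $A$, a term order on $A^r$, and an algebra of leading terms.

\subsection{Leading monomials of products}

The operation $*$ need not be associative (Remark~\ref{rem:assoc}), so we handle one factor at a time.

\begin{lemma}\label{lem:basic}
Let $t\in B$, $p\in A$, $a\in B_r$ and $f\in A^r$.
\begin{enumerate}[label=(\alph*)]
\item $\LM(tf)=\max_{b\in\supp f}t*b$. The nonzero values $t*b$ increase strictly with $b$.
\item $\LM(pa)=\max_{s\in\supp p}s*a$. If $a\in Ae_i$, the nonzero values $s*a$ increase strictly with $s$ in the order $\prec_i$.
\item If $t\ne1$ and $t\circ a\ne0$, then $a\prec t\circ a$. Moreover $\prec$ is a well-order.
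\end{enumerate}
\end{lemma}

\begin{proof}
The monotonicity statements are (T3) and (T2). They show that the largest nonzero value is attained only once, so it cannot cancel. The first part of (c) is (b) applied to $1\prec_i t$. By (L3), it follows that divisors precede their multiples. Dickson's lemma then excludes an infinite descending sequence.
\end{proof}

In particular, if $s$ is compatible with $g$, then $\LM(sg)=s\circ\LM(g)$. Also, by (c), every nonzero common $\circ$-multiple of two monomials is a $\circ$-multiple of one of their LCMs.

\subsection{Rigidity}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $a\in B_r$ and $t,t'\in B$, and suppose that $\delta=t*a$ and $\delta'=t'*a$ are nonzero. If $t'=ut$ and $\delta'=s\delta$ as abstract monomials, with $u,s\in\W^H$, then $u=s$.
\end{lemma}

\begin{proof}
Everything takes place in the summand containing $a$, so we may assume $r=1$. Both $u$ and $s$ divide standard monomials, so they are standard.

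Since $s*\delta=\delta'$, Lemma~\ref{lem:basic}(a) gives $\LM(s\cdot ta)=\delta'$. Apply Lemma~\ref{lem:basic}(b) to $(st)a$. Some monomial $p$ of $st$ has $p*a=\delta'=t'*a$, and hence $p=t'$. So $st\ne0$ and $u*t=t'\preceq s*t$. Therefore $u\preceq s$.

On the other hand, $\delta'=\LM(u\cdot ta)=u*b$ for some $b\in\supp(ta)$, and $b\preceq\delta$. If $u\prec s$, then (T2) gives $\delta'=u*b\prec s*\delta=\delta'$, which is absurd.
\end{proof}

\subsection{Critical multipliers}

\begin{definition}[Shift, critical multiplier]\label{def:crit}
Let $g\in A^r$ be nonzero and $t_0,t\in B$. We call $t$ a \emph{$g$-shift} of $t_0$ if either
\begin{enumerate}[label=(\roman*)]
\item $t_0g=0$ and $t_0$ divides $t$; or
\item for some $u\in B$ we have $t=u\circ t_0$ and $\LM(tg)=u\circ\LM(t_0g)\ne0$.
\end{enumerate}
A standard monomial is \emph{critical} for $g$ if it is not a $g$-shift of any other one. The set of these is $\Crit(g)$.
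\end{definition}

\begin{proposition}\label{prop:finite}
Every $t\in B$ is a $g$-shift of an element of $\Crit(g)$, and $\Crit(g)$ is finite.
\end{proposition}

\begin{proof}
In case (i) both $t_0$ and $t$ annihilate $g$, and in case (ii) neither does. So the relation is transitive, by (L1). It is reflexive, and a proper shift is larger in the well-order $\prec_1$. This proves the first claim.

Suppose $\Crit(g)$ is infinite. If infinitely many of its elements annihilate $g$, then one of them divides another, a contradiction. Otherwise, by Lemma~\ref{lem:basic}(a), there is one $a\in\supp g$ such that $\LM(tg)=t*a\neq0$ for infinitely many $t\in\Crit(g)$. Apply Dickson's lemma to the pairs $(t,t*a)$. We find two of them, $t\ne t'$, such that $t$ divides $t'$ and $t*a$ divides $t'*a$. By Lemma~\ref{lem:rigid} the two quotients are equal. By (L3), $t'$ is then a $g$-shift of $t$, again a contradiction.
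\end{proof}

\section{Syzygies and the Buchberger criterion}\label{sec:criterion}

\subsection{Definitions and setup}

Let $G=\{g_1,\dots,g_k\}\subseteq A^r\setminus\{0\}$ and $m_i=\LM(g_i)$. Let $E$ be the free $A$-module on $\eps_1,\dots,\eps_k$, and define $\varphi\colon E\to A^r$ by $\varphi(\eps_i)=g_i$.

The \emph{level} of a standard monomial $t\eps_i$ is $\LM(tg_i)\in B_r\cup\{0\}$. Let $E_{\preceq\delta}$ and $E_{\prec\delta}$ be the $\F$-spans of the monomials of level $\preceq\delta$ and $\prec\delta$. Call $t\eps_i$ \emph{compatible} if $t\circ m_i\ne0$. Its level is then $t\circ m_i$.

For fixed $i$, distinct compatible monomials have distinct levels, by Lemma~\ref{lem:basic}(b). So a standard expression for $f$ is the same as an element $\eta\in E_{\preceq\LM(f)}$, involving only compatible monomials, with $\varphi(\eta)=f$. When $f=0$ this forces $\eta=0$.

Levels are not respected by multiplication in general. They are respected as long as the multiplier does not annihilate the top level.

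\begin{lemma}\label{lem:level}
Let $u\in B$ and $\delta\in B_r$ with $u*\delta\ne0$, and let $t\eps_i$ have level $\preceq\delta$. Then $u\cdot t\eps_i\in E_{\preceq u*\delta}$. At most one of its monomials has level exactly $u*\delta$, and none does if $t\eps_i$ has level $\prec\delta$.
\end{lemma}

\begin{proof}
Let $s\in\supp(ut)$ and $a\in\supp g_i$. By Lemma~\ref{lem:basic},
\[ s*a\ \preceq\ \LM(uta)\ =\ \max_{b\in\supp(ta)}u*b, \]
and every such $b$ satisfies $b\preceq t*a\preceq\LM(tg_i)\preceq\delta$. As $u*\delta\neq0$, it follows that $s*a\preceq u*\delta$, with equality only if $t*a=\delta$. The level of $s\eps_i$ is $\max_a s*a$. At most one $a$ has $t*a=\delta$, and none does if $t\eps_i$ has level $\prec\delta$. For that $a$, at most one $s$ has $s*a=u*\delta$.
\end{proof}

\subsection{The criterion}

\begin{theorem}[Buchberger criterion and syzygy theorem]\label{thm:main}
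Let $A$ be any pseudo-ASL, with any term order on $A^r$ and any algebra of leading terms. Then $G$ is a Gr\"obner basis if and only if
\begin{enumerate}
\item every S-polynomial of two elements of $G$ reduces to $0$; and
\item $tg_i$ reduces to $0$ for every $i$ and every $t\in\Crit(g_i)$.
\end{enumerate}
In that case, choose a standard expression $\eta$ for each of these finitely many elements. The resulting syzygies
\[ c\,s\eps_i-c's'\eps_j-\eta\quad\text{from (1)},\qquad t\eps_i-\eta\quad\text{from (2)} \]
generate $\ker\varphi$.
\end{theorem}

\begin{proof}
If $G$ is a Gr\"obner basis, every element of $\langle G\rangle$ reduces to $0$. Indeed, one repeatedly cancels the leading term by a compatible multiple, and this stops because $\prec$ is a well-order.

Conversely, assume (1) and (2), and let $Z\subseteq\ker\varphi$ be the submodule generated by the displayed syzygies. Let $L$ be the set of levels of compatible monomials. For each $\delta\in L$ choose one compatible monomial $\rho_\delta$ of level $\delta$, and let $V$ be the $\F$-span of the $\rho_\delta$. We claim that
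\begin{equation}\label{eq:VZ} E=V+Z. \end{equation}
The theorem follows from this. The elements $\varphi(\rho_\delta)$ have distinct leading monomials. So $\varphi$ is injective on $V$, and every nonzero element of $\varphi(V)$ has its leading monomial in $L$. By \eqref{eq:VZ}, $\varphi(V)=\langle G\rangle$ and $\ker\varphi=Z$.

We prove $E_{\preceq\delta}\subseteq V+Z$ by induction on $\delta\in B_r\cup\{0\}$. If $t\eps_i$ has level $0$, then by Proposition~\ref{prop:finite} $t$ is divisible by some $t_0\in\Crit(g_i)$ with $t_0g_i=0$. Then $t_0\eps_i$ is one of the generators of $Z$, so $t\eps_i\in Z$.

Now let $\delta\ne0$ and assume $E_{\prec\delta}\subseteq V+Z$. All congruences below are modulo $Z+E_{\prec\delta}$. The two steps together show that every monomial of level $\delta$ is congruent to a scalar multiple of $\rho_\delta$, or to $0$ if $\delta\notin L$. This completes the induction.

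\emph{Step 1: a monomial $t\eps_i$ of level $\delta$ is congruent to a linear combination of compatible monomials of level $\delta$.}
By Proposition~\ref{prop:finite}, there are $t_0\in\Crit(g_i)$ and $u\in B$ with $t=u\circ t_0$ and $\delta=u\circ\delta_0$, where $\delta_0=\LM(t_0g_i)$. Multiply the syzygy $t_0\eps_i-\eta$ by $u$. Since $u*\delta_0=\delta\ne0$, Lemma~\ref{lem:level} applies to each of its monomials.
\begin{itemize}
\item The monomial $t\eps_i$ occurs in $u\cdot t_0\eps_i$ by (L2), and has level $\delta$. So $u\cdot t_0\eps_i\equiv c\,t\eps_i$ with $c\neq0$.
\item A monomial of $\eta$ of level $\prec\delta_0$ is sent into $E_{\prec\delta}$.
\item Let $s\eps_j$ be a monomial of $\eta$ of level $\delta_0$. Then $(u\circ s)\circ m_j=u\circ\delta_0=\delta$ by (L1). So $(u\circ s)\eps_j$ is compatible of level $\delta$. It occurs in $u\cdot s\eps_j$, which is therefore congruent to a nonzero scalar multiple of it.
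\end{itemize}
This proves Step 1.

\emph{Step 2: two compatible monomials $t\eps_i$ and $t'\eps_j$ of level $\delta$ are congruent up to a nonzero scalar.}
If $i=j$ they are equal. Otherwise write $\delta=u\circ\ell$, where $\ell=s\circ m_i=s'\circ m_j$ is an LCM. Then $(u\circ s)\circ m_i=\delta=t\circ m_i$, so $u\circ s=t$ by Lemma~\ref{lem:basic}(b). Likewise $u\circ s'=t'$. In the syzygy $c\,s\eps_i-c's'\eps_j-\eta$ for $\ell$ we have $\eta\in E_{\prec\ell}$. Multiplying it by $u$ and applying Lemma~\ref{lem:level} gives $c_1t\eps_i\equiv c_2t'\eps_j$ with $c_1,c_2\ne0$.
\end{proof}

If $A$ is a domain and $A_{lt}=A_{gen}$, then $\Crit(g)=\{1\}$ and condition (2) holds trivially. This case is in \cite{GN}, and includes Buchberger's original criterion.

\begin{remark}
The syzygy theorem of \cite{GN} is phrased using a \emph{good} term order on $E$. Such an order must refine the comparison of nonzero levels, and its existence in general is left open there. It need not exist. In $\F[x,y]/\langle xy\rangle$ with a degree order, take $g_1=x^3+y$. Then $y\eps_1$ has level $y^2$ and $\eps_1$ has level $x^3$, so a good order would have $y\eps_1\prec\eps_1$, against (T1). This is why Theorem~\ref{thm:main} is stated in terms of generators.
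\end{remark}

\subsection{Comparison with Ann-closure}

Let $r=1$. In \cite[\S5.3]{GN}, $G$ is called \emph{Ann-closed} if there is a family $\mathcal S$ of standard expressions for incompatible products $s\cdot g$, with $g\in G$, that contains one for the pair $(s,g)$ in each of these cases:
\begin{enumerate}[label=(A\arabic*)]
\item $s$ is minimal under divisibility in $A_{lt}$ with $s\circ\LM(g)=0$;
\item $s=t*m\neq0$, where $m$ occurs in the coefficient of $g$ in a member of $\mathcal S$, and $t$ is minimal with $t\circ m\circ\LM(g)=0$.
\end{enumerate}
Their criterion says that if the leading terms of $G$ are non-zerodivisors, then $G$ is a Gr\"obner basis exactly when it is Ann-closed and its S-polynomials reduce to $0$. Both examples below use $A_{lt}=A_{disc}$.

\begin{example}[Ann-closure can be an infinite test]\label{ex:infinite}
Let $A=\F[x,y,z,w]/\langle xy-w^2-xz\rangle$, a domain, with $\Sigma=\langle xy\rangle$. Define $\val$ additively on monomials by
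\[ \val(x)=(2,0,0),\quad \val(y)=(0,2,0),\quad \val(w)=(1,1,0),\quad \val(z)=(0,0,1). \]
This map is injective on $B$; order $B$ by the lexicographic order of the values. Since $\val(xy)=\val(w^2)>\val(xz)$, we have $\val(s*t)=\val(s)+\val(t)$. So this is a term order.

Let $G=\{x,w^2\}$. Then $\Crit(x)=\{1,y\}$ and $\Crit(w^2)=\{1\}$, and the S-polynomial vanishes. The single reduction $y\cdot x=1\cdot w^2+z\cdot x$ thus shows that $G$ is a Gr\"obner basis.

Ann-closure requires the pair $(y,x)$, by (A1). Suppose it requires $(yz^j,x)$. We have $yz^j\cdot x=z^jw^2+z^{j+1}x$. In any standard expression $h_1x+h_2w^2$ no straightening takes place, so $z^{j+1}$ occurs in $h_1$. By (A2), the pair $(yz^{j+1},x)$ is required too. Hence every family $\mathcal S$ is infinite. The queue in the Ann-closure algorithm never empties on this input, contrary to the conjecture in \cite[\S6.3]{GN}.
\end{example}

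\begin{proposition}\label{prop:false}
There is a graded term-ordered pseudo-ASL of dimension $13$ containing a set $G$ that is Ann-closed, has all its S-polynomials equal to $0$, and is not a Gr\"obner basis.
\end{proposition}

\begin{proof}
Give $x_i$ bidegree $(1,i)$ for $0\le i\le3$. Let $A$ be the quotient of $\F[x_0,\dots,x_3]$ obtained by
\begin{itemize}
\item killing $x_0^2$, $x_2x_3$, $x_3^2$ and all monomials of degree at least $4$;
\item killing all cubic monomials except $x_0x_1x_3$, $x_0x_2^2$, $x_1^2x_2$, and identifying these three with one element $w$.
\end{itemize}
The three cubics are exactly those of bidegree $(3,4)$. None is divisible by a killed quadric, so $w\ne0$. Put
\[ p_1=x_1^2-x_0x_2,\qquad p_2=x_0x_3-x_1x_2,\qquad p_3=x_2^2-x_1x_3 . \]
Each $p_j$ is annihilated by every $x_i$. Take $H=\{x_0,x_1,x_2,x_3,p_1,p_2,p_3,w\}$, with standard monomials
\[ 1\prec x_0\prec x_1\prec x_2\prec x_3\prec x_0x_1\prec x_0x_2\prec p_1\prec x_1x_2\prec p_2\prec x_1x_3\prec p_3\prec w. \]
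These form a basis closed under taking divisors.

The order refines the lexicographic order of bidegrees. So (T2) could fail only if $s,s'$ have equal bidegree and so do $t,t'$. In that case $s'$ is some $p_j$, and $s't'\ne0$ forces $t=t'=1$. Thus (T2) holds.

Let $G=\{x_0,x_1,x_2,x_3,p_1,p_2,p_3\}$. Its S-polynomials vanish because it consists of monomials. It is not a Gr\"obner basis, since $w\in\langle G\rangle$ is an element of $H$ outside $G$.

The incompatible products $s\cdot g$ that are nonzero in $A$ have degree $2$ or $3$. Those of degree $2$ have the standard expressions
\[ x_1^2=1\cdot p_1+x_2\cdot x_0,\qquad x_0x_3=1\cdot p_2+x_1\cdot x_2,\qquad x_2^2=1\cdot p_3+x_3\cdot x_1, \]
where the element of $G$ is written second in each product. Those of degree $3$ come from the four pairs
\[ (x_1x_3,\,x_0),\qquad(x_1x_2,\,x_1),\qquad(x_0x_2,\,x_2),\qquad(x_0x_1,\,x_3). \]
Let $\mathcal S$ consist of the expressions above, together with the empty expression for each incompatible product that is zero. It remains to show that none of the four pairs is required.

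None is required by (A1), because the respective proper divisors $x_3,x_1,x_2,x_0$ are already incompatible. As for (A2), the only coefficients of $x_0,x_1,x_2$ in $\mathcal S$ are $x_2,x_3,x_1$ respectively, and $x_3$ has none. So we would need
\[ t*x_2=x_1x_3,\qquad t*x_3=x_1x_2,\qquad\text{or}\qquad t*x_1=x_0x_2. \]
By bidegree, $t$ would be $x_2$, $x_0$, $x_1$ respectively. But the leading monomials are then $p_3,p_2,p_1$. Hence $G$ is Ann-closed.
\end{proof}

Theorem~\ref{thm:main} detects the failure: $x_1x_3\in\Crit(x_0)$, and $x_1x_3\cdot x_0=w$ does not reduce to $0$.

\begin{remark}\label{rem:assoc}
In this algebra $(x_1*x_1)*x_2=0$, while $x_1*(x_1*x_2)=w$. So the construction of $A_{gen}$ in \cite[\S4.1.3]{GN}, which is stated for all pseudo-ASLs, need not give an associative algebra when there are zerodivisors. Our proofs do not use it.
\end{remark}

\section{Algorithms}\label{sec:alg}

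We assume that arithmetic in $\F$ is computable. We are given $H$, the generators of $\Sigma$, a procedure that multiplies two standard monomials in $A$, and a procedure that compares two elements of $B_r$. Throughout this section $A_{lt}=A_{disc}$.

\subsection{Computing critical multipliers}

By Lemma~\ref{lem:basic}(a), $t$ is now a $g$-shift of $t_0$ exactly when
\begin{equation}\label{eq:shift}
t=ut_0\quad\text{and}\quad\text{either } t_0g=0\ \text{ or }\ u\LM(t_0g)\text{ is standard.}
\end{equation}
This is decidable. What we need is a way to recognize that all critical multipliers have been found. Let $\sigma\ge1$ bound the exponents in the generators of $\Sigma$.

\begin{lemma}\label{lem:stop}
Let $T\subseteq B$ be finite, with all exponents at most $\tau$. If every standard monomial with exponents at most $\sigma+\tau$ is a $g$-shift of an element of $T$, then so is every standard monomial.
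\end{lemma}

\begin{proof}
Given $t\in B$, lower every exponent above $\sigma+\tau$ to $\sigma+\tau$. The result $t'$ divides $t$, so it is standard. Thus $t'=u't_0$ is a $g$-shift of some $t_0\in T$. Write $t=ut_0$. The monomials $u$ and $u'$ differ only in exponents that are at least $\sigma$ in both. Membership in $\Sigma$ is unaffected by such differences. So \eqref{eq:shift} holds for $u$ as well.
\end{proof}

\begin{proposition}\label{prop:compute}
The set $\Crit(g)$ is computable.
\end{proposition}

\begin{proof}
Start with $T=\{1\}$ and list $B$ by increasing total degree. Add the current monomial to $T$ if it is not a $g$-shift of an element of $T$. Stop as soon as $T$ satisfies the hypothesis of Lemma~\ref{lem:stop}, which is a finite check.

A critical monomial is added when it is reached. Any other monomial is a $g$-shift of a critical one of smaller degree, so it is not added. Since $\Crit(g)$ is finite, the procedure stops. By Lemma~\ref{lem:stop}, $T$ then contains all of $\Crit(g)$.
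\end{proof}

\subsection{Computing Gr\"obner bases}

\begin{theorem}\label{thm:alg}
There is an algorithm that, given the data above and a finite set $G\subseteq A^r$, halts and returns a Gr\"obner basis of $\langle G\rangle$ together with generators for its syzygies. The output is a Gr\"obner basis relative to every algebra of leading terms.
\end{theorem}

\begin{proof}
Discard zero elements of $G$, and repeat the following round.
\begin{enumerate}
\item List the S-polynomials of $G$ and the products $tg$ with $g\in G$ and $t\in\Crit(g)$. A pair has at most one LCM in $A_{disc}$: the usual one, if it is standard.
\item For each listed $f$, while $\LM(f)=u\LM(g)$ for some $g\in G$ and $u\in B$, subtract from $f$ the multiple of $ug$ that cancels its leading term.
\item If every $f$ has become $0$, stop. Otherwise add the nonzero results to $G$.
\end{enumerate}
Step (1) is effective by Proposition~\ref{prop:compute}, and step (2) ends because $\prec$ is a well-order. Each round but the last adds a leading monomial not divisible by any earlier one. By Dickson's lemma there are finitely many rounds. In the last round, step (2) produces a standard expression for every listed element, so Theorem~\ref{thm:main} applies.
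\end{proof}

Every $A^k$ carries a term order: compare positions first, and then monomials. Iterating the algorithm therefore computes any finite number of steps of a free resolution over $A$.

\section{Degree bounds and complexity}\label{sec:degree}

In this section $r=1$, $n=|H|$ and $A=\F[H]/J$. The \emph{degree} of an element of $A$ is the largest total degree of its standard monomials. All implied constants are absolute.

\subsection{Background and preliminaries}

We use the following results about ideals in $N$ variables generated in degree at most $d\ge2$.
\begin{enumerate}[label=(B\arabic*)]
\item (Dub\'e \cite{Dub}.) For every monomial order there is a Gr\"obner basis of degree at most $2(d^2/2+d)^{2^{N-1}}$.
\item (Hoa \cite[Theorem 6.4(i)]{Hoa}.) If the ideal is nonzero and homogeneous, and its quotient has dimension $a\geq1$, then the Gotzmann number of the Hilbert polynomial is at most $(\frac32d^{N-a}+d)^{a2^{a-1}}$.
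\item (Hermann; see \cite[Appendix]{MM}.) If $f\in\langle f_1,\dots,f_s\rangle$ and $\deg f_i\le d$, then $f=\sum q_if_i$ with $\deg q_i\le\deg f+(sd)^{2^N}$.
\end{enumerate}
The first two have a standard consequence; compare \cite[\S6]{Hoa}.

\begin{lemma}\label{lem:hilb}
Let $K$ be a homogeneous ideal in $N$ variables, generated in degree at most $d\ge2$. Every homogeneous ideal $M$ with the same Hilbert function is generated in degree at most $d^{2^{O(N)}}$.
\end{lemma}

\begin{proof}
We may assume $K\ne0$. Let $P$ be the Hilbert polynomial of the quotient, and $\gamma$ its Gotzmann number (zero if $P=0$). An initial ideal of $K$ is generated in degree at most the bound $D$ of (B1). By inclusion--exclusion, the Hilbert function equals $P(j)$ for $j\ge ND$. For $j\ge\gamma$, the value $P(j+1)$ is the largest that Macaulay's theorem allows after $P(j)$ \cite[\S\S4.2--4.3]{BH}. So for $j\ge\max(ND,\gamma)$, the ideal generated by $M_j$ already contains $M_{j+1}$. Now apply (B2).
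\end{proof}

\subsection{Weighted pseudo-ASLs}

\begin{definition}
A pseudo-ASL is \emph{weighted} if there are a totally ordered abelian group $\Gamma$ and a map $\nu\colon H\to\Gamma_{>0}$, extended additively to $\W^H$, with the following property. For every $u\in\W^H$, each standard monomial $m$ occurring in $u\in A$ has $\nu(m)\le\nu(u)$.
\end{definition}

No relation between $\nu$ and the term order is required. A graded pseudo-ASL whose generators have positive degree is weighted. So is any pseudo-ASL for which $\Sigma$ is an initial ideal of $J$; take $\Gamma=\Z^H$ with the monomial order.

\begin{lemma}
A pseudo-ASL that is a domain and has a term order is weighted.
\end{lemma}

\begin{proof}
No product vanishes, so $(a*b)*c=\LM(abc)$ by Lemma~\ref{lem:basic}. Thus $(B,*)$ is a cancellative, totally ordered commutative monoid. Let $\Gamma$ be its group of fractions, and let $\nu(x)$ be the class of $x$, which is positive by (T1). For every $u\in\W^H$, $\nu(u)$ is the class of $\LM(u)$. The required inequality follows.
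\end{proof}

\begin{theorem}\label{thm:degree}
Let $A$ be weighted. Suppose that $J$, and an ideal $I\subseteq A$, are generated by polynomials of degree at most $d\ge2$. Then for every term order, $I$ has a Gr\"obner basis relative to $A_{disc}$, and so relative to every $A_{lt}$, whose elements have degree at most $d^{2^{O(n)}}$.
\end{theorem}

\begin{proof}
\emph{Step 1: small integer weights.} Order the monomials of $\F[H]$ by $\nu$, breaking ties lexicographically. By (B1), $J$ has a Gr\"obner basis $\mathcal G$ for this order, of degree at most some $D_1=d^{2^{O(n)}}$. We may take $D_1\ge d$.

Record the sign of $\nu(u)-\nu(u')$ for all monomials $u,u'$ of degree at most $D_1$. This gives a finite system of homogeneous linear equations and strict inequalities in $n$ unknowns. Its coefficients are integers of absolute value at most $D_1$, and it includes positivity of each unknown. It is solvable in $\Gamma$, hence in $\Q$ by Fourier--Motzkin elimination. Replace each ``$>0$'' by ``$\ge1$'' and take a vertex of the resulting polyhedron. Cramer's rule gives a solution $\omega\in\Z_{>0}^H$ with entries at most $n!\,D_1^n$.

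The order by $\omega$, with lexicographic ties, picks the same leading monomials in $\mathcal G$. One initial ideal of $J$ cannot properly contain another, so $\mathcal G$ is a Gr\"obner basis for this order too. The top-weight forms of $\mathcal G$ are the same for $\nu$ and for $\omega$. Hence the two weight filtrations of $A$ have the same associated graded ring, as a quotient of $\F[H]$.

By the hypothesis on $\nu$, $B$ is a basis of this ring. Let $A_{\le j}$ be the span in $A$ of all monomials of $\omega$-weight at most $j$. By induction on $j$, it has basis $\{m\in B:\omega(m)\le j\}$.

\emph{Step 2: a monomial ideal with known Hilbert function.} Grade $\F[H,h]$ by $\omega$, with $h$ of degree $1$. The homogenization $\tilde J$ of $J$ is generated by the homogenizations of the elements of $\mathcal G$. Setting $h=1$ identifies the degree $j$ part of $\F[H,h]/\tilde J$ with $A_{\le j}$.

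Let $K$ be generated by $\tilde J$ and the homogenized generators of $I$. The degree $j$ part of $K/\tilde J$ becomes a subspace $I_j\subseteq I\cap A_{\le j}$. We have
\[ I_j\subseteq I_{j+1},\qquad xI_j\subseteq I_{j+\omega(x)}\ \ (x\in H),\qquad \bigcup_jI_j=I. \]
Let $M$ be the span of the monomials $mh^i$ such that either $m\in\Sigma$, or $m=\LM(f)$ for some nonzero $f\in I_{\omega(m)+i}$. If $m=\LM(f)$ and $xm$ is standard, then $xm=\LM(xf)$ by Lemma~\ref{lem:basic}(a). So $M$ is a monomial ideal. In degree $j$ it has codimension $\dim A_{\le j}-\dim I_j$, and so does $K$.

\emph{Step 3: conclusion.} Substitute $x\mapsto x^{\omega(x)}$ for $x\in H$. The standard graded polynomial ring is free over the image of this substitution, so $M$ and $K$ extend to ideals with equal Hilbert functions. The extension of $K$ is generated in degree at most $D_1\max\omega=d^{2^{O(n)}}$. By Lemma~\ref{lem:hilb}, $M$ is generated in $\omega$-degree at most some $D_2=d^{2^{O(n)}}$.

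For each minimal generator $mh^i$ of $M$ with $m$ standard, choose $g\in I_{\omega(m)+i}$ with $\LM(g)=m$. These elements have degree at most $D_2$. If $f\in I$ is nonzero, then $\LM(f)h^j\in M$ for some $j$. It is divisible by a minimal generator $mh^i$, and $m$ is standard because it divides $\LM(f)$. So the chosen elements form a Gr\"obner basis.
\end{proof}

\begin{corollary}\label{cor:space}
Let $\F=\Q$ and let $A$ be weighted. Suppose we are given generators of $\Sigma$, $J$ and $I$, and that standard monomials can be compared in space polynomial in the bit length of their exponents. Then a Gr\"obner basis of $I$ can be computed in work space exponential in the input size. The weights need not be given.
\end{corollary}

\begin{proof}
Let $D$ be the bound of Theorem~\ref{thm:degree}, and let $f_1,\dots,f_s\in\Q[H]$ be the given generators of $J$ and $I$. For each $m\in B$ of degree at most $D$, consider the equation
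\[ m+\sum_{\substack{m'\in B,\ m'\prec m\\ \deg m'\le D}}c_{m'}m'=\sum_iq_if_i,\qquad \deg q_i\le D+(sd)^{2^n}. \]
It is a linear system in the $c_{m'}$ and the coefficients of the $q_i$. By (B3), it is solvable exactly when $I$ has an element of degree at most $D$ with leading monomial $m$. Output the left-hand side of one solution whenever there is one. By Theorem~\ref{thm:degree}, the output is a Gr\"obner basis.

Each system has doubly exponential size, and any one of its entries can be recomputed in exponential space. Rational linear systems can be solved in space polylogarithmic in their size, as in \cite{KM}. The space bound follows.
\end{proof}

The case $\Sigma=\emptyset$ is the polynomial ring. There, doubly exponential degrees and exponential space are already necessary \cite{MM,Huy}.

\subsection{Flat degenerations}

The proof above compares Hilbert functions without degenerating $A$ to $A_{disc}$. Such a degeneration is conjectured in \cite[\S9.2]{GN}, but it need not exist. We read the conjecture as for Gr\"obner degenerations, where the general fibre is the original algebra. Precisely, a finite-dimensional algebra $A$ \emph{degenerates} to $A'$ if there is a finite free algebra over a discrete valuation ring containing $\F$ whose generic and special fibres are scalar extensions of $A$ and $A'$.

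\begin{proposition}\label{prop:flat}
There is a graded term-ordered pseudo-ASL $A=A_{gen}$ that does not degenerate to $A_{disc}$.
\end{proposition}

\begin{proof}
Let $J\subseteq\F[x_0,\dots,x_3]$ be generated by all cubic monomials and the three equations of the twisted cubic,
\[ x_1^2-x_0x_2,\qquad x_2^2-x_1x_3,\qquad x_0x_3-x_1x_2. \]
Let $\Sigma$ be generated by all cubic monomials and $x_1^2$, $x_2^2$, $x_0x_3$. Give $x_i$ bidegree $(1,i)$. Each nonzero bigraded piece of $A$ is spanned by one standard monomial. So ordering by bidegree is a term order, and $A=A_{gen}$.

For these local algebras, $\dim\Tor_2(\F,\F)$ is $\binom42$ plus the minimal number of relations \cite[\S2.3]{BH}. Modulo the three binomials the cubics span a space of dimension $10$. Modulo the three quadratic monomials they span one of dimension $8$. So $\dim\Tor_2$ is $6+3+10=19$ for $A$, and $6+3+8=17$ for $A_{disc}$.

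Suppose there were a degeneration over a valuation ring $\mathcal O$. By integrality, the augmentation of the generic fibre restricts to an augmentation over $\mathcal O$. Its kernel $\mathfrak n$ is free and gives the maximal ideal of each fibre. The bar complex $\mathfrak n^{\otimes3}\to\mathfrak n^{\otimes2}\to\mathfrak n$ computes $\Tor_2$ on both fibres. Ranks of matrices can only drop on the special fibre, so $17\ge19$, a contradiction.
\end{proof}

\section{Future directions and open questions}\label{sec:future}

Theorems~\ref{thm:main} and~\ref{thm:alg} need no hypothesis beyond the existence of a term order. Theorem~\ref{thm:degree} does need one, and we have not been able to remove it. The remaining algebras have zerodivisors and no positive grading.

\begin{open}
Does a doubly exponential degree bound hold for every term-ordered pseudo-ASL? Does it hold for the reduced Gr\"obner basis, including its lower terms?
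\end{open}

Our proof that $\Crit(g)$ is finite uses Dickson's lemma and gives no estimate.

\begin{open}
How large is $\Crit(g)$ in the bideterminant algebra? Is there a description in terms of bitableaux?
\end{open}

\end{document}
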